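\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\II{\mathcal{I}}
\newcommand\KK{\mathcal{K}}
\newcommand\DD{\mathcal{D}}
\newcommand\pp{\mathbf{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Allaart's theorems on the differentiability and H\"older spectra of self-affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allaart determined the H\"older spectrum and the differentiability properties of the self-affine functions $f:[0,1]\to\RR^d$ generated by similitudes. This paper gives a short, self-contained proof of these results, for arbitrary interval lengths and orientations, with vanishing contraction ratios allowed, and including the endpoints of the spectrum. The H\"older exponent at $t$ is read off from the basic intervals whose triples contain $t$. The upper bound for the spectrum then reduces to a geometric series, and the lower bound to the strong law of large numbers. The same argument applies whether or not polynomials are allowed in the definition of the exponent.
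\end{abstract}

\section{Introduction}

Lax \cite{Lax} showed in 1973 that P\'olya's triangle-filling curve can be differentiable nowhere, on an uncountable null set, or almost everywhere, according to the shape of the triangle. Okamoto \cite{Okamoto} later met the same three alternatives in a family of real functions. Allaart \cite{A18} explained both results by placing them in a common class of self-affine functions, for which he also found the complete H\"older spectrum. The purpose of this article is to give a simpler proof of his theorems.

The setting is as follows. Divide $[0,1]$ into $m\geq2$ nonoverlapping closed intervals $I_1,\dots,I_m$ of lengths $c_1,\dots,c_m>0$. Let $\phi_i$ be either of the two affine maps of $[0,1]$ onto $I_i$. Let $S_1,\dots,S_m$ be affine maps of $\RR^d$ with $|S_i(x)-S_i(y)|=\lambda_i|x-y|$, where $0\leq\lambda_i<1$. Throughout, $f:[0,1]\to\RR^d$ is a continuous function such that
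\begin{equation}
f\circ\phi_i=S_i\circ f\quad(i=1,\dots,m),\qquad |f(1)-f(0)|=1,
\label{eq:functional}
\end{equation}
and, as in \cite{A18}, we assume that
\begin{equation}
(\lambda_1,\dots,\lambda_m)\neq(c_1,\dots,c_m).
\label{eq:nondegenerate}
\end{equation}
This covers all the functions of \cite{A18}: the connectivity conditions imposed there ensure that a continuous solution exists and joins two given points at distance one.

\begin{example}\label{ex:basic}
The P\'olya curve for a right triangle with smallest angle $\theta$ has $c_1=c_2=1/2$ and ratios $(\sin\theta,\cos\theta)$. Okamoto's function with parameter $a\in(0,1)$, $a\neq1/3$, has $c_1=c_2=c_3=1/3$ and ratios $(a,|2a-1|,a)$. For $a=1/2$ one ratio vanishes, and $f$ is the Cantor function.
\end{example}

For $t\in(0,1)$ and $\alpha>0$, the notation $f\in C^\alpha(t)$ means that
\begin{equation}
|f(x)-P(x)|\leq C|x-t|^\alpha\qquad(0\leq x\leq1)
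\label{eq:Holder}
\end{equation}
for some constant $C$ and some $\RR^d$-valued polynomial $P$ of degree less than $\alpha$. If $P$ can be taken to be the constant $f(t)$, we write $f\in\tilde C^\alpha(t)$. The {\em pointwise} and {\em nondirectional H\"older exponents} are, respectively,
\[
\alpha_f(t):=\sup\{\alpha:f\in C^\alpha(t)\},\qquad
\tilde\alpha_f(t):=\sup\{\alpha:f\in\tilde C^\alpha(t)\}.
\]

The central theorem of \cite{A18} gives the Hausdorff dimension of each level set of $\tilde\alpha_f$. Its difficulty is that the regularity of $f$ at $t$ may be decided by basic intervals that are close to $t$ but do not contain it. Allaart describes these neighbors through the digits of $t$, in several cases depending on the orientations, and arrives at a formula for $\tilde\alpha_f(t)$ with a correction for long runs of equal digits. He controls the correction by estimates for multinomial coefficients. His lower bound uses a duality principle and a theorem of Li and Dekking on digit frequencies. A separate argument shows that $\alpha_f=\tilde\alpha_f$ when the $c_i$ are equal and the $\phi_i$ increasing. He later strengthened these results in \cite{A20}, where $\alpha_f$ is treated by the divided differences of Dubuc \cite{Dubuc}.

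Two other approaches are close to ours. Jaerisch and Sumi \cite{JS} gave a short proof of the upper bound for distribution functions of Gibbs measures. They cover a ball by two cylinders of comparable size and sum a series over cylinders, and we use both ideas. They construct the second cylinder from runs of digits, however, and take the lower bound from the multifractal formalism for measures. The equality of the two exponents in their setting is due to Allaart and Jaerisch \cite{AJ}. Earlier, Barral and Jin \cite{BJ} had analyzed complex random cascades, whose deterministic cases include our functions when $d\leq 2$, the $\phi_i$ increase and the $S_i$ are complex affine. They use that higher order oscillations scale exactly and do not vanish unless $f$ is a polynomial. Lemma~\ref{lem:scaling}(ii) below is this observation, phrased in terms of best approximation.

Our simplification consists of two steps.
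\begin{enumerate}[(i)]
\item We consider all basic intervals whose triples contain $t$, without ever finding their codings. The triples that determine the exponent are then themselves a cover of the level set. This removes the run lengths, the orientation cases and the multinomial estimates.
\item For the lower bound we insert a fixed word, coding an interval inside $(0,1)$, at sparse places in a random sequence of digits. The resulting point stays away from the ends of its basic intervals by construction, so neighbors play no role. The construction works unchanged at the endpoints of the spectrum.
\end{enumerate}
The only outside results needed for the spectrum are the strong law of large numbers and the mass distribution principle.

The individual devices have a history. Tripled intervals appear in Jaffard's wavelet leaders \cite{Jaffard}; see also Nicolay \cite{Nicolay} for a related pointwise criterion for Takagi-type series. Stopping a subdivision at a given scale is classical \cite{Hutchinson}, as are the auxiliary probability vectors of Section~\ref{sec:spectrum} \cite{CM}. Interior cylinders are a familiar tool under the open set condition (cf.\ \cite{AP}), and sparse insertion of prescribed digits is common in dimension theory. What is offered here is the proof obtained by combining them. It does not address the shears of \cite{A20}, the nonlinear maps of \cite{AJ,JS} or the randomness of \cite{BJ}.

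\section{Main results}\label{sec:results}

Derivatives are understood to be finite and are taken at points of $(0,1)$. We set $\log0:=-\infty$. The first two statements are Proposition~2.1 and Theorem~2.2 of \cite{A18}.

\begin{proposition}\label{prop:zero}
The derivative of $f$ vanishes wherever it exists.
\end{proposition}

\begin{theorem}\label{thm:diff}
Put $\gamma:=\sum_{i=1}^m c_i\log(\lambda_i/c_i)$.
\begin{enumerate}[(i)]
\item If $\lambda_i\geq c_i$ for all $i$, then $f$ has no point of differentiability.
\item If $\lambda_i<c_i$ for some $i$ and $\gamma\geq0$, then the points of differentiability form an uncountable Lebesgue null set.
\item If $\gamma<0$, then the points of nondifferentiability form an uncountable Lebesgue null set.
\end{enumerate}
\end{theorem}

\begin{example}
For the P\'olya curve, $\gamma=\frac12\log(2\sin2\theta)$. The three cases are thus $\theta\geq30^\circ$, $15^\circ\leq\theta<30^\circ$ and $\theta<15^\circ$, with the thresholds found by Lax.
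\end{example}

The next statement contains Theorem~2.5 of \cite{A18}. The general case was conjectured there and taken up in \cite{A20}; we claim no priority for it.

\begin{theorem}\label{thm:equal}
The exponents $\alpha_f$ and $\tilde\alpha_f$ agree everywhere on $(0,1)$.
\end{theorem}

There is therefore only one family of level sets to study, namely
\[
E_f(\alpha):=\{t\in(0,1):\alpha_f(t)=\alpha\}.
\]
Let $\II:=\{1,\dots,m\}$ and $\II_+:=\{i\in\II:\lambda_i>0\}$. For $i\in\II_+$ put $\rho_i:=\log\lambda_i/\log c_i$, and let $\alpha_{\min}$ and $\alpha_{\max}$ be the least and greatest of these numbers. Define $s_{\min},s_{\max},\hat s\geq0$ and $\hat\alpha$ by
\[
\sum_{\rho_i=\alpha_{\min}}c_i^{s_{\min}}
=\sum_{\rho_i=\alpha_{\max}}c_i^{s_{\max}}
=\sum_{i\in\II_+}c_i^{\hat s}=1,\qquad
\hat\alpha:=\frac{\sum_{i\in\II_+}c_i^{\hat s}\log\lambda_i}{\sum_{i\in\II_+}c_i^{\hat s}\log c_i}.
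\]
Finally, define $\beta:\RR\to\RR$ and its Legendre transform by
\begin{equation}
\sum_{i\in\II_+}\lambda_i^qc_i^{\beta(q)}=1,\qquad
\beta^*(\alpha):=\inf_{q\in\RR}\{\alpha q+\beta(q)\},
\label{eq:beta}
\end{equation}
and put $\DD(f):=\{t\in(0,1):f'(t)=0\}$ and $\DD_\sim(f):=[0,1]\setminus\DD(f)$. The last two statements are Theorems~2.6 and~2.7 of \cite{A18}; the second is the main theorem.

\begin{theorem}\label{thm:exceptional}
Suppose $\lambda_i<c_i$ for some $i$, and put $\hat\gamma:=\sum_{i\in\II_+}c_i^{\hat s}\log(\lambda_i/c_i)$.
\begin{enumerate}[(i)]
\item If $\gamma\geq0$, then $\dim_H\DD(f)=\beta^*(1)>0$.
\item If $\hat\gamma\geq0$, then $\dim_H\DD_\sim(f)=\hat s>0$.
\item If $\hat\gamma<0$, then $\dim_H\DD_\sim(f)=\beta^*(1)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:spectrum}
\begin{enumerate}[(i)]
\item For finite $\alpha$, the set $E_f(\alpha)$ is nonempty exactly when $\alpha_{\min}\leq\alpha\leq\alpha_{\max}$.
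\item If $\II_+=\II$, then $E_f(\infty)=\emptyset$. Otherwise $E_f(\infty)$ has full Lebesgue measure.
\item For $\alpha_{\min}\leq\alpha\leq\alpha_{\max}$ we have $\dim_HE_f(\alpha)=\beta^*(\alpha)$. This number is positive in the interior of the interval.
\item At the endpoints, $\beta^*(\alpha_{\min})=s_{\min}$ and $\beta^*(\alpha_{\max})=s_{\max}$.
\item The largest value of $\beta^*$ is $\beta^*(\hat\alpha)=\hat s$. If $\II_+=\II$, then $E_f(\hat\alpha)$ has full Lebesgue measure.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} contains notation and a scaling lemma, and Section~\ref{sec:diff} deals with differentiability. In Section~\ref{sec:exponent} we compute the H\"older exponent and prove Theorem~\ref{thm:equal}. The dimension results are proved in Section~\ref{sec:spectrum}. The last two sections do not depend on Section~\ref{sec:diff}.

\section{Preliminaries}\label{sec:prelim}

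Let $c_{\min}$ and $c_{\max}$ be the least and greatest of the $c_i$. For a word $w=i_1\dots i_n\in\II^n$, put
\[
\phi_w:=\phi_{i_1}\circ\dots\circ\phi_{i_n},\qquad
c_w:=c_{i_1}\cdots c_{i_n},\qquad I_w:=\phi_w([0,1]),
\]
and define $S_w$ and $\lambda_w$ in the same way. The empty word corresponds to identity maps. For each $n$, the {\em basic intervals} $I_w$, $w\in\II^n$, have lengths $c_w\leq c_{\max}^n$ and cover $[0,1]$ without overlapping.

By \eqref{eq:functional} we have $f\circ\phi_w=S_w\circ f$, so the increment of $f$ across $I_w$ has norm $\lambda_w$. The triangle inequality gives $\sum\lambda_i\geq1=\sum c_i$. In view of \eqref{eq:nondegenerate} and $\lambda_i<1$, it follows that
\begin{equation}
\#\II_+\geq2,\qquad\mbox{and}\qquad\lambda_i>c_i\ \mbox{ for some $i$}.
\label{eq:basic}
\end{equation}
In particular, $\hat s>0$ and $0<\alpha_{\min}<1$. Let $M$ be the diameter of $f([0,1])$.

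\begin{lemma}\label{lem:scaling}
\begin{enumerate}[(i)]
\item For every word $w$, the set $f(I_w)$ has diameter $M\lambda_w$.
\item For each integer $N\geq0$ there is $\delta_N>0$ such that
\[
\max_{I_w}|f-P|\geq\delta_N\lambda_w
\]
for every word $w$ and every $\RR^d$-valued polynomial $P$ of degree at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $f(I_w)=S_w(f([0,1]))$.

For (ii), note that $f$ is not a polynomial. Otherwise it would have degree $k\geq1$, and comparing the norms of the leading coefficients in \eqref{eq:functional} would give $\lambda_i=c_i^k\leq c_i$ for all $i$, contrary to \eqref{eq:basic}. The polynomials of degree at most $N$ form a finite-dimensional, hence closed, subspace of $C([0,1],\RR^d)$. Let $\delta_N>0$ be its distance from $f$. If $\lambda_w>0$, then $Q:=S_w^{-1}\circ P\circ\phi_w$ lies in this subspace, and
\[
\max_{I_w}|f-P|=\max_{[0,1]}|S_w\circ f-S_w\circ Q|
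=\lambda_w\max_{[0,1]}|f-Q|\geq\delta_N\lambda_w.
\]
If $\lambda_w=0$ the inequality is trivial.
\end{proof}

Write $B(t,r):=[t-r,t+r]$. We shall use the mass distribution principle in the following form \cite[Proposition~4.9(a)]{Falconer}: if $\mu$ is a Borel probability measure on $[0,1]$, $F$ is a Borel set with $\mu(F)>0$, and $\mu(B(t,r))/r^s\to0$ as $r\downarrow0$ for every $t\in F$, then $\dim_HF\geq s$.

\section{Proofs of Proposition \ref{prop:zero} and Theorem \ref{thm:diff}}\label{sec:diff}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose $f'(t)$ exists, and choose $w_n\in\II^n$ with $t\in I_{w_n}$. Lemma~\ref{lem:scaling}(ii), applied to $P(x)=f(t)+(x-t)f'(t)$, shows that
\begin{equation}
\lambda_{w_n}/c_{w_n}\to0.
\label{eq:slopes}
\end{equation}
On the other hand, the increment of $f$ across $I_{w_n}$ has norm $\lambda_{w_n}=|f'(t)|c_{w_n}+o(c_{w_n})$. Hence $f'(t)=0$.
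\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
In case (i), \eqref{eq:slopes} fails at every point.

In case (ii) we use the random walk argument of \cite{A18}. Here all $\lambda_i$ are positive. For $t$ uniformly distributed in $(0,1)$, the words $w_n$ are almost surely unique, and are the initial segments of a sequence of independent letters with law $(c_1,\dots,c_m)$. So $\log(\lambda_{w_n}/c_{w_n})$ is a random walk whose steps are bounded, not identically zero, and of mean $\gamma\geq0$. Its upper limit is almost surely $+\infty$, by the strong law if $\gamma>0$ and by the law of the iterated logarithm if $\gamma=0$. Thus \eqref{eq:slopes} fails almost everywhere.

The remaining assertions follow from the theorems proved below. In case (iii), either $\II_+\neq\II$, or $\hat s=1$ and $\hat\alpha>1$. In both situations Theorems~\ref{thm:equal} and~\ref{thm:spectrum} give $\tilde\alpha_f>1$, and hence $f'=0$, almost everywhere. The exceptional sets in (ii) and (iii) have positive dimension by Theorem~\ref{thm:exceptional}, so they are uncountable.
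\end{proof}

\section{Calculation of $\alpha_f(t)$ and proof of Theorem \ref{thm:equal}}\label{sec:exponent}

Let $J_w$ be the closed interval with the same center as $I_w$ and three times its length.

\begin{proposition}\label{prop:criterion}
For $t\in(0,1)$ and $\alpha>0$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f\in\tilde C^\alpha(t)$;
\item $f\in C^\alpha(t)$;
\item there is a constant $C'$ such that $\lambda_w\leq C'c_w^\alpha$ for all words $w$ with $t\in J_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Assume (b), and fix an integer $N\geq\alpha$. If $t\in J_w$, then $|x-t|\leq2c_w$ for all $x\in I_w$. So \eqref{eq:Holder} and Lemma~\ref{lem:scaling}(ii) give $\delta_N\lambda_w\leq C(2c_w)^\alpha$, which is (c).

Assume (c). Let $x\in[0,1]$ with $r:=|x-t|>0$, and note that $r<1$. Starting from $[0,1]$, keep replacing any basic interval longer than $r/c_{\min}$ by its $m$ subintervals of the next level. This ends with a finite partition of $[0,1]$ into basic intervals with lengths in $(r,r/c_{\min}]$. Choose members $I_v\ni x$ and $I_w\ni t$. No member fits between $x$ and $t$, so $I_v$ and $I_w$ intersect. Moreover $t\in J_v$, since $r<c_v$. By Lemma~\ref{lem:scaling}(i),
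\[
|f(x)-f(t)|\leq M(\lambda_v+\lambda_w)\leq2MC'(r/c_{\min})^\alpha,
\]
which is (a).
\end{proof}

For a nonempty word $w$, put $\rho_w:=\log\lambda_w/\log c_w$. If all letters of $w$ lie in $\II_+$, then $\rho_w$ is a weighted average of the $\rho_i$, and so lies in $[\alpha_{\min},\alpha_{\max}]$. Otherwise $\rho_w=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:equal}]
We show more precisely that, for every $t\in(0,1)$,
\begin{equation}
\alpha_f(t)=\tilde\alpha_f(t)=\liminf_{n\to\infty}\ \min\{\rho_w:w\in\II^n,\ t\in J_w\}.
\label{eq:exponent}
\end{equation}
Call the right side $L$. If $0<\alpha<L$, then $\lambda_w\leq c_w^\alpha$ for all but finitely many $w$ with $t\in J_w$, so (c) holds. Conversely, (c) gives $\rho_w\geq\alpha+\log C'/\log c_w$ whenever $t\in J_w$, so $L\geq\alpha$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

Let
\[
\KK:=(0,1)\cap\bigcap_{n\geq1}\ \bigcup_{w\in\II_+^n}I_w.
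\]
If $t\in\KK$, every minimum in \eqref{eq:exponent} is finite. If $t\in(0,1)\setminus\KK$, a neighborhood of $t$ is covered by finitely many $I_w$ with $\lambda_w=0$, so $f$ is constant near $t$. Therefore
\begin{equation}
\alpha_{\min}\leq\alpha_f\leq\alpha_{\max}\ \mbox{ on $\KK$},\qquad
\alpha_f=\infty\ \mbox{ on $(0,1)\setminus\KK$}.
\label{eq:range}
\end{equation}

\section{Proofs of Theorems \ref{thm:exceptional} and \ref{thm:spectrum}}\label{sec:spectrum}

All upper bounds come from the following lemma, in which $q$ may have either sign.

\begin{lemma}\label{lem:upper}
For $q\in\RR$ and $s\geq0$, the set
\[
F(q,s):=\{t\in\KK:q\alpha_f(t)+\beta(q)\leq s\}
\]
has Hausdorff dimension at most $s$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $W_n$ be the set of $w\in\II_+^n$ with $q\rho_w+\beta(q)\leq s+\eta$. For such a word, $c_w^{s+\eta}\leq c_w^{q\rho_w+\beta(q)}=\lambda_w^qc_w^{\beta(q)}$. Hence, by \eqref{eq:beta},
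\[
\sum_{w\in W_n}|J_w|^{s+2\eta}
\leq3^{s+2\eta}c_{\max}^{n\eta}\sum_{w\in\II_+^n}\lambda_w^qc_w^{\beta(q)}
=3^{s+2\eta}c_{\max}^{n\eta}.
\]
If $t\in F(q,s)$, then by \eqref{eq:exponent} the finite number $\alpha_f(t)$ is a limit of values $\rho_w$, along words of increasing length with $t\in J_w$. So for every $N$, the intervals $J_w$ with $w\in\bigcup_{n\geq N}W_n$ cover $F(q,s)$. Since $\sum_nc_{\max}^{n\eta}<\infty$, this set has zero Hausdorff measure in dimension $s+2\eta$. Let $\eta\downarrow0$.
\end{proof}

For a probability vector $\pp=(p_i)_{i\in\II_+}$, possibly with zero entries, put
\[
A(\pp):=\frac{\sum p_i\log\lambda_i}{\sum p_i\log c_i},\qquad
H(\pp):=\frac{\sum p_i\log p_i}{\sum p_i\log c_i},
\]
where $0\log0:=0$. All lower bounds come from the next lemma.

\begin{lemma}\label{lem:lower}
The set $E_f(A(\pp))$ is nonempty and has Hausdorff dimension at least $H(\pp)$.
\end{lemma}

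\begin{proof}
There are at least four words in $\II_+^2$, and at most two of their intervals meet $\{0,1\}$. So we can fix $u\in\II_+^2$ and $\kappa>0$ with $I_u\subset[\kappa,1-\kappa]$.

Let $X_1,X_2,\dots$ be independent letters with law $\pp$. Cut this sequence into consecutive blocks $v_1,v_2,\dots$, where $v_n$ has length $n$, and put
\[
w_n:=v_1\,u\,v_2\,u\cdots u\,v_n.
\]
This word has $\ell_n:=n(n+1)/2$ random letters and $2(n-1)=o(\ell_n)$ inserted ones. The intervals $I_{w_n}$ shrink to a random point $T$. Let $\mu$ be its law, and put $\pi_n:=p_{X_1}\cdots p_{X_{\ell_n}}$ and $r_n:=\kappa c_{w_n}$.

Since $T\in\phi_{w_n}(I_u)$, the interval $B(T,r)$ lies in the interior of $I_{w_n}$ whenever $r<r_n$. In particular $T\in(0,1)$. For any fixed word $w$ of the same length as $w_n$, the interior of $I_w$ meets no other basic interval of that level, so its $\mu$-measure is at most the probability that $w_n=w$. Together with Lemma~\ref{lem:scaling}(i), this gives
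\begin{equation}
\mu(B(T,r))\leq\pi_n,\qquad
\max_{x\in B(T,r)}|f(x)-f(T)|\leq M\lambda_{w_n}\qquad(0<r<r_n).
\label{eq:ball}
\end{equation}

By the strong law of large numbers, almost surely
\[
\frac{\log c_{w_n}}{\ell_n}\to\sum p_i\log c_i,\quad
\frac{\log\lambda_{w_n}}{\ell_n}\to\sum p_i\log\lambda_i,\quad
\frac{\log\pi_n}{\ell_n}\to\sum p_i\log p_i.
\]
Fix such an outcome. For small $r>0$ choose $n$ with $r_{n+1}\leq r<r_n$. As $\ell_{n+1}/\ell_n\to1$, we have $(\log r)/\ell_n\to\sum p_i\log c_i$ when $r\downarrow0$. Thus \eqref{eq:ball} becomes
\[
\mu(B(T,r))\leq r^{H(\pp)+o(1)},\qquad
\max_{x\in B(T,r)}|f(x)-f(T)|\leq r^{A(\pp)+o(1)}.
\]
The second estimate gives $\alpha_f(T)\geq A(\pp)$, while \eqref{eq:exponent} gives $\alpha_f(T)\leq\lim\rho_{w_n}=A(\pp)$. So the set $E_f(A(\pp))$, which is Borel by \eqref{eq:exponent}, has $\mu$-measure one. By the first estimate, the mass distribution principle applies to a subset of full measure for every $s<H(\pp)$.
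\end{proof}

It remains to choose $\pp$ so that the two bounds meet.

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
For $q\in\RR$, let $\pp_q$ be the probability vector with entries $\lambda_i^qc_i^{\beta(q)}=c_i^{q\rho_i+\beta(q)}$, $i\in\II_+$. The function $\beta$ is smooth by the implicit function theorem. Differentiating \eqref{eq:beta}, and substituting in the definition of $H$, we get
\begin{equation}
A(\pp_q)=-\beta'(q),\qquad H(\pp_q)=qA(\pp_q)+\beta(q).
\label{eq:pq}
\end{equation}
The entries of $\pp_q$ are at most one, so $\beta(q)\geq-q\rho_i$ for each $i\in\II_+$. Hence, for $\alpha\in[\alpha_{\min},\alpha_{\max}]$,
\begin{equation}
\alpha q+\beta(q)\geq\max_{i\in\II_+}q(\alpha-\rho_i)\geq0.
\label{eq:coercive}
\end{equation}
For such $\alpha$ we have $E_f(\alpha)\subset F(q,\alpha q+\beta(q))$ for every $q$. The two lemmas therefore give
\begin{equation}
H(\pp)\leq\dim_HE_f(\alpha)\leq\beta^*(\alpha)\qquad\mbox{whenever $A(\pp)=\alpha$}.
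\label{eq:sandwich}
\end{equation}

Suppose $\alpha_{\min}<\alpha<\alpha_{\max}$. By \eqref{eq:coercive}, $\alpha q+\beta(q)\to\infty$ as $|q|\to\infty$, so the infimum $\beta^*(\alpha)$ is attained at some $q$, where $\beta'(q)=-\alpha$. By \eqref{eq:pq}, $A(\pp_q)=\alpha$ and $H(\pp_q)=\beta^*(\alpha)$, so equality holds in \eqref{eq:sandwich}. Also $H(\pp_q)>0$, since $\pp_q$ has at least two positive entries.

Suppose $\alpha=\alpha_{\min}$. Take $p_i=c_i^{s_{\min}}$ if $\rho_i=\alpha$, and $p_i=0$ otherwise. Then $A(\pp)=\alpha$ and $H(\pp)=s_{\min}$. For $s>s_{\min}$,
\[
\sum_{i\in\II_+}\lambda_i^qc_i^{s-\alpha q}
=\sum_{i\in\II_+}c_i^{s+q(\rho_i-\alpha)}
\to\sum_{\rho_i=\alpha}c_i^s<1\qquad(q\to\infty),
\]
so $\beta(q)<s-\alpha q$ for large $q$. Thus $\beta^*(\alpha)\leq s_{\min}$, and equality again holds in \eqref{eq:sandwich}. The case $\alpha=\alpha_{\max}$ is the same, with $s_{\max}$ in place of $s_{\min}$ and $q\to-\infty$. This proves (iii) and (iv). Since each $\alpha\in[\alpha_{\min},\alpha_{\max}]$ has been written as $A(\pp)$, part (i) follows from Lemma~\ref{lem:lower} and \eqref{eq:range}.

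If $\II_+=\II$, then $\KK=(0,1)$. Otherwise $\KK$ is a null set, as its measure is at most $(\sum_{i\in\II_+}c_i)^n$ for every $n$. So (ii) also follows from \eqref{eq:range}.

For (v), note that $\beta^*\leq\beta(0)=\hat s$, while $A(\pp_0)=\hat\alpha$ and $H(\pp_0)=\hat s$. So $\beta^*(\hat\alpha)=\hat s$ by \eqref{eq:sandwich}. Now let $\II_+=\II$, so that $\beta(0)=1$. If $\alpha_f(t)\neq\hat\alpha=-\beta'(0)$, the function $q\mapsto q\alpha_f(t)+\beta(q)$ has value $1$ and nonzero derivative at $q=0$. Hence $t\in F(q,s)$ for some rational $q$ and some rational $s\in(0,1)$. These countably many sets are Lebesgue null by Lemma~\ref{lem:upper}.
\end{proof}

\begin{remark}
Since equality is attained in \eqref{eq:sandwich}, we have $\beta^*(\alpha)=\max\{H(\pp):A(\pp)=\alpha\}$ on $[\alpha_{\min},\alpha_{\max}]$. The duality principle \cite[Proposition~2.10]{A18} is thus a by-product of the proof.
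\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
Because $\alpha_f=\tilde\alpha_f$,
\begin{equation}
\{t:\alpha_f(t)>1\}\subset\DD(f)\subset\{t:\alpha_f(t)\geq1\}.
\label{eq:D}
\end{equation}
We record three facts. First, $\hat\gamma$ has the sign of $1-\hat\alpha$. Second, $\beta^*$ is an infimum of affine functions, so it is concave, and hence continuous on $(\alpha_{\min},\alpha_{\max})$. Third, $\beta^*(\hat\alpha)=\beta(0)$ gives
\[
q+\beta(q)\geq\beta(0)+q(1-\hat\alpha).
\]
So the infimum defining $\beta^*(1)$ may be restricted to $q\leq0$ if $\hat\alpha\leq1$, and to $q\geq0$ if $\hat\alpha\geq1$.

(i) Here $\II_+=\II$, so $\KK=(0,1)$ and $\hat\gamma=\gamma\geq0$, whence $\hat\alpha\leq1$. Also $\alpha_{\min}<1<\alpha_{\max}$, since $\lambda_i<c_i$ for some $i$. By \eqref{eq:D}, $\DD(f)\subset F(q,q+\beta(q))$ for all $q\leq0$, so $\dim_H\DD(f)\leq\beta^*(1)$. Conversely, $\DD(f)\supset E_f(\alpha)$ for $\alpha>1$. Letting $\alpha\downarrow1$ gives $\dim_H\DD(f)\geq\beta^*(1)>0$.

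(ii) and (iii). If $\hat\alpha<1$, then $E_f(\hat\alpha)\subset\DD_\sim(f)\setminus\{0,1\}\subset\KK=F(0,\hat s)$, so $\dim_H\DD_\sim(f)=\hat s$. Suppose instead that $\hat\alpha\geq1$. Since $\hat\alpha$ is an average of the $\rho_i$ with positive weights and $\alpha_{\min}<1$, we have $\alpha_{\max}>1$. By \eqref{eq:D},
\[
E_f(\alpha)\subset\DD_\sim(f)\setminus\{0,1\}\subset F(q,q+\beta(q))\qquad(\alpha<1,\ q\geq0).
\]
Letting $\alpha\uparrow1$ and taking the infimum over $q$ gives $\dim_H\DD_\sim(f)=\beta^*(1)>0$. This proves (iii). It also settles the remaining case $\hat\alpha=1$ of (ii), in which $\beta^*(1)=\hat s$.
\end{proof}

\end{document}
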